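\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newcommand{\catE}{\mathcal{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\Eqv}{\mathbf{Eqv}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\PMet}{\mathbf{PMet}}
\newcommand{\HMet}{\mathbf{HMet}}
\newcommand{\EM}{\mathit{EM}}
\newcommand{\Dist}{\overline{\mathcal{D}}}
\newcommand{\act}{\mathsf{Act}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sleq}{\sqsubseteq}
\newcommand{\mbar}{\overline{M}_1}
\newcommand{\sfr}{\mathsf{r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Existential Conformance Games for\\ Graded Preorders, Metrics, and Topologies}
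\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded semantics describes spectra of process comparisons uniformly in
the system type. Forster, Schr\"oder, and Wild associate a
Spoiler-Duplicator game to a depth-1 graded semantics on a topological
category. The game characterizes the induced behavioural conformance
(a preorder, pseudometric, topology etc.) provided that a certain
functor preserves initial arrows. We show that this proviso fails for
one of their running examples, probabilistic trace distance, and that
the conclusion fails with it: On three-state Markov chains, the game
can assign a distance arbitrarily close to~$1$ to states whose trace
distance is arbitrarily close to~$0$. We then remove the proviso, at
finite and at infinite depth and over every topological category, by
letting Duplicator make existentially quantified claims. For finitary
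semantics on preorders or pseudometric spaces, each move is a single
finite formula. We also determine how much quantification is
needed. Probabilistic trace distance needs exactly one variable if
labels are discrete, while over metric labels, no bounded number of
variables yields even a constant-factor approximation. Finally, there
is a finite theory of flat inequations for which solving the infinite
game on finite systems is $\Sigma^1_1$-complete.
\end{abstract}

\section{Introduction}

\noindent A game characterization breaks a statement about the
behaviour of processes into local obligations. Duplicator asserts
something about the current states and justifies it by assertions
about their successors, and Spoiler selects the assertion to be
examined next. The prototype is the bisimulation
game~\cite{Stirling}. \emph{Graded semantics}~\cite{MPS,DMS}, which
models systems as coalgebras and their observable behaviour by a
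graded monad, supports such games across system types and across the
linear-time / branching-time spectrum~\cite{FordEA}. Forster,
Schr\"oder, and Wild~\cite{FSW} have extended these games from
equivalences to \emph{behavioural conformances}, that is, to
structures on the state space taken from a topological category. We
call their game the \emph{basic game}.

The two main theorems of~\cite{FSW} state that the $n$-round and the
infinite basic game characterize the depth-$n$ and the infinite-depth
conformance, respectively. Both assume that a functor~$\mbar$ derived
from the graded monad preserves initial arrows (e.g.\ isometries).
This assumption is more restrictive than it appears. Contrary to
\cite[Example~IV.8.2]{FSW}, it fails for probabilistic trace distance,
and the basic game is then incomplete by the largest possible margin
(Theorem~\ref{thm:gap}). No other local rule for exchanging distance
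bounds would help, because the distances at depth~$n$ do not determine
those at depth $n+1$ (Proposition~\ref{prop:local}).

The missing information concerns behaviours that are not exhibited by
any state, such as the common part of two trace distributions. We
therefore allow Duplicator to claim that such behaviours
\emph{exist}. The system stays fixed, and a move is still justified by
looking ahead one step. The resulting \emph{existential game} is sound
and complete without any preservation assumption
(Theorems~\ref{thm:fin} and~\ref{thm:inf}). The assumption
of~\cite{FSW} that the depth-0 part of the graded monad lifts a set
functor is also dropped; at infinite depth we retain only the
coequalizers used to define the conformance. For finitary semantics
over relational structures or pseudometric spaces, finite formulae
suffice as claims (Theorem~\ref{thm:syntax}).

We go on to show that this extension of the game cannot be trimmed.
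Preservation of initial arrows is exactly the condition under which a
round can always be played without quantifiers
(Proposition~\ref{prop:exact}). For probabilistic trace distance, one
quantified variable is necessary and sufficient over discrete labels
(Theorem~\ref{thm:tv}), and unboundedly many are necessary over metric
labels (Theorem~\ref{thm:metric}). For behavioural preorders, the
infinite game can be $\Sigma^1_1$-complete on finite systems even in
the branching-time case (Theorem~\ref{thm:analytic}).

\paragraph*{Related Work} The closest work is~\cite{FSW}, which we
cite by the numbering and statements of its arXiv version. It builds
on games for graded equivalences on sets~\cite{FordEA}, which have
also been transferred to nominal sets~\cite{Nominal}. Codensity
games~\cite{Codensity} and their threshold-based
variants~\cite{Threshold} concern branching time. Our use of
coinduction and of strict bounds follows the pattern of fixpoint
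games~\cite{Fixpoint}. Reading existential formulae as homomorphism
problems is classical~\cite{CM}, as is the approximation of algebras
by finite presentations~\cite{AR}. Completeness is restored by similar
enrichments of the assertion language in abstract
interpretation~\cite{GRS} and in the method of prophecy
variables~\cite{AL}. The recursion on signed measures behind
Theorem~\ref{thm:tv} is well known (cf.~\cite{CK,BBKK}); our
contribution there is to derive it within the generic game. Functors
on posets that fail to preserve embeddings appear, e.g., in~\cite{BD}.

\section{Preliminaries}

\noindent We fix notation for topological categories~\cite{AHS} and
graded semantics~\cite{MPS,DMS}, and recall the basic game.

\subsection{Topological Categories}

\noindent Throughout, $U\colon\catE\to\Set$ is a topological functor
with small fibres. The objects above a set~$Y$, the
\emph{conformances} on~$Y$, form a complete lattice, in which
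$P\sleq Q$ iff the identity map is a morphism $P\to Q$. For a map
$f\colon Y\to UA$, the \emph{reindexing} $f^\bullet A$ is the greatest
conformance on~$Y$ that makes~$f$ a morphism. Reindexing is functorial
and monotone, with left adjoint~$f_\bullet$. A morphism
$f\colon A\to B$ is \emph{initial} if $A=f^\bullet B$. We view a set
as an object by giving it the least (\emph{discrete}) conformance; all
maps out of discrete objects are morphisms. Examples are the
categories $\Eqv$, $\Pre$, $\Top$ of equivalence relations, preorders,
and topological spaces, and the categories $\PMet$, $\HMet$ of
$1$-bounded pseudometric and hemimetric spaces with nonexpansive maps.

\subsection{Graded Monads and Graded Algebras}

\noindent A \emph{graded monad} $\mathbb M$ on~$\catE$ consists of
endofunctors~$M_n$ ($n\in\nat$) and natural transformations
$\eta\colon\mathit{Id}\to M_0$ and $\mu^{nk}\colon M_nM_k\to M_{n+k}$
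satisfying the unit and associative laws. The words \emph{algebra} and
\emph{homomorphism} refer to the Eilenberg-Moore category $\EM(M_0)$
of the monad~$M_0$. Each $M_nY$ is an algebra via~$\mu^{0n}$. We write
$f^\#\colon M_0Y\to A$ for the homomorphic extension of a morphism
$f\colon Y\to A$ into an algebra.

An \emph{$M_1$-algebra}~$A$ consists of algebras $(A_0,a^{00})$ and
$(A_1,a^{01})$ and a homomorphism $a^{10}\colon M_1A_0\to A_1$ such
that
\begin{equation}\label{eq:fork}
  a^{10}\cdot\mu^{10}=a^{10}\cdot M_1a^{00}.
\end{equation}
It is \emph{canonical} if~$a^{10}$ is a coequalizer of $\mu^{10}$ and
$M_1a^{00}$ in $\EM(M_0)$. The graded monad is \emph{depth-1} if all
the $M_1$-algebras $(M_nY,M_{n+1}Y,\mu^{1n})$ are canonical. If
$\EM(M_0)$ has coequalizers, then it is cocomplete~\cite{Linton}, and
every algebra~$A_0$ extends to a canonical $M_1$-algebra
$(A_0,\mbar A_0)$. This defines an endofunctor~$\mbar$ on $\EM(M_0)$.
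Coequalizers exist in particular if~$M_0$ lifts a set functor, and
they are then surjective \cite[Lemma~III.5, Corollary~III.6]{FSW}.

\subsection{Graded Semantics and the Basic Game}

\noindent A \emph{graded semantics} for a functor~$G$ is a natural
transformation $G\to M_1$. It enters only through its composite with
the transition map of a $G$-coalgebra. We therefore fix a
\emph{system} $\gamma\colon X\to M_1X$, where~$\mathbb M$ is
depth-1. Its behaviour maps $\gamma^{(n)}\colon X\to M_n1$ are
\begin{equation*}
  \gamma^{(0)}=\eta\cdot{!},\qquad
  \gamma^{(n+1)}=\mu^{1n}\cdot M_1\gamma^{(n)}\cdot\gamma .
\end{equation*}
If $\EM(M_0)$ has coequalizers, then
$\gamma^\#\colon M_0X\to M_1X=\mbar M_0X$ is an $\mbar$-coalgebra, the
\emph{pre-determinization}. The \emph{depth-$n$} and the
\emph{infinite-depth behavioural conformance} on $UM_0X$ are
\begin{equation*}\textstyle
  P^n=((\gamma^{(n)})^\#)^\bullet M_n1,\qquad
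  P^\infty=\bigsqcup_h h^\bullet A,
\end{equation*}
where~$h$ ranges over all morphisms $(M_0X,\gamma^\#)\to(A,c)$ of
$\mbar$-coalgebras.\footnote{In~\cite{FSW}, a meet is printed, which
would be attained at the identity. The join is what the proof of
Theorem~IV.6 there uses. Similarly, we quote Theorem~IV.5 in the form
that its proof establishes.} The conformances on states are obtained
by reindexing along~$\eta$. Since $Q\sleq\eta^\bullet P$ iff
$\eta_\bullet Q\sleq P$, it suffices to characterize~$P^n$
and~$P^\infty$.

The positions of the \emph{basic game} are \emph{basic conformances},
taken from a fixed set that generates all conformances on $UM_0X$
under joins. At~$P$, Duplicator plays a set~$Z$ of basic conformances
such that
\begin{equation}\label{eq:basic}
  P\sleq(\mbar\iota\cdot\gamma^\#)^\bullet\mbar C(Z).
\end{equation}
Here,~$M_0$ is assumed to lift a set functor, $C(Z)$ is the least
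conformance above~$M_0X$ and $\bigsqcup Z$ on which~$\mu^{00}$ remains
an algebra structure, and $\iota\colon M_0X\to C(Z)$ is carried by the
identity. Spoiler continues with an element of~$Z$. The $n$-round game
ends with the test $P\sleq P^0$ (\emph{calling the bluff}), and
infinite plays go to Duplicator. By \cite[Theorems~IV.5 and~IV.6]{FSW},
Duplicator wins the $n$-round game at~$P$ iff $P\sleq P^n$, provided
that~$\mbar$ preserves initial arrows into the algebras $M_i1$. She
wins the infinite game iff $P\sleq P^\infty$, provided that~$\mbar$
preserves all initial arrows.

\section{Valuations and Claims}

\noindent We next introduce the assertions that will serve as
positions. They speak about assignments of behaviours to states.

\begin{defn}
  A \emph{valuation} is a morphism $v\colon X\to A$ into an
  algebra. We put $P_v=(v^\#)^\bullet A$, and write $v\le w$ if
  $w=f\cdot v$ for some homomorphism~$f$. A \emph{claim} is either a
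  conformance~$P$ on $UM_0X$ or an expression $\exists u$ where~$u$ is
  a valuation. Satisfaction is defined by
  \begin{equation*}
    v\models P\iff P\sleq P_v,\qquad v\models\exists u\iff u\le v .
  \end{equation*}
  A \emph{model} of a set of claims is a valuation satisfying all of
  them.
\end{defn}

\noindent Satisfaction is upwards closed under~$\le$, and
$P_{\gamma^{(n)}}=P^n$. For $u\colon X\to B$, the claim $\exists u$
says that the values of the states can be extended to values for all
elements of~$B$, respecting the operations and the conformance of~$B$.

\begin{expl}
  Let $\catE=\Pre$ and $M_0=\mathit{Id}$, and let~$u$ be the inclusion
  of the discrete preorder $\{x,y\}$ into $\{x\le z\ge y\}$. Then
  $v\models\exists u$ iff $v(x)$ and $v(y)$ have a common upper
  bound. This cannot be read off from~$P_v$.
\end{expl}

\noindent Given an $M_1$-algebra~$A$, the \emph{successor} of a
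valuation $v\colon X\to A_0$ is the valuation
\begin{equation*}
  v^A=a^{10}\cdot M_1v\cdot\gamma\colon X\to A_1 .
\end{equation*}
Thus, $\gamma^{(n+1)}$ is the successor of $\gamma^{(n)}$ in the
canonical $M_1$-algebra $(M_n1,M_{n+1}1)$.

\begin{lem}\label{lem:mono}
  Let $A,B$ be $M_1$-algebras, with~$A$ canonical, and let
  $v\colon X\to A_0$ and $w\colon X\to B_0$. If $v\le w$, then
  $v^A\le w^B$.
\end{lem}
\begin{proof}
  Let $w=f\cdot v$ for a homomorphism~$f$. By~\eqref{eq:fork} and
  naturality,
  \begin{align*}
    b^{10}\cdot M_1f\cdot M_1a^{00}
    &=b^{10}\cdot M_1b^{00}\cdot M_1M_0f\\
    &=b^{10}\cdot M_1f\cdot\mu^{10}.
  \end{align*}
  So there is a homomorphism $g\colon A_1\to B_1$ with
  $g\cdot a^{10}=b^{10}\cdot M_1f$, and then $g\cdot v^A=w^B$.
\end{proof}

\noindent Suppose for the rest of the section that $\EM(M_0)$ has
coequalizers. We write $\Phi v\colon X\to\mbar A$ for the successor of
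$v\colon X\to A$ in the canonical $M_1$-algebra $(A,\mbar A)$. Then
$\Phi(f\cdot v)=\mbar f\cdot\Phi v$ for homomorphisms~$f$, and
$(\Phi v)^\#=\mbar v^\#\cdot\gamma^\#$. We call~$v$ \emph{invariant}
if $v\le\Phi v$. This says precisely that~$v^\#$ is a coalgebra
morphism $(M_0X,\gamma^\#)\to(A,c)$ for some~$c$. Hence~$P^\infty$ is
the join of the~$P_v$ for invariant~$v$.

\begin{lem}\label{lem:joins}
  Every set of claims has a least model. Moreover, $P^\infty=P_w$ for
  some invariant valuation~$w$.
\end{lem}
\begin{proof}
  Every set of valuations~$v$ has a join, given by the wide pushout of
  the homomorphisms~$v^\#$. So for the first statement, it suffices to
  consider a single claim. The least model of $\exists u$ is~$u$. For
  a conformance~$P$, let $D=UM_0X$, viewed as a discrete object, and
  form the pushout~$B$ of the homomorphisms
  $M_0X\leftarrow M_0D\to M_0P$ induced by the identity map. A
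  homomorphism $B\to A$ amounts to a valuation $v\colon X\to A$ such
  that~$v^\#$ is also a morphism $P\to A$. So $X\to M_0X\to B$ is a
  least model of~$P$.

  For the second statement, pick one invariant~$v$ for each
  conformance that is of the form~$P_v$ with~$v$ invariant, and
  let~$w$ be the join of this set of valuations. For each of them,
  $v\le\Phi v\le\Phi w$. So~$w$ is invariant, and $P_w=P^\infty$.
\end{proof}

\section{Existential Conformance Games}

\begin{defn}
  A set~$Z$ of claims is \emph{admissible} at a claim~$\phi$ if for
  every $M_1$-algebra~$A$ and every model $v\colon X\to A_0$ of~$Z$,
  we have $v^A\models\phi$.
\end{defn}

\noindent A round of the \emph{existential game} is shown in
Table~\ref{tab:game}. A player who cannot move loses. In the $n$-round
game, Duplicator wins at the final position~$\phi$ iff
$\gamma^{(0)}\models\phi$. In the infinite game, she wins all infinite
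plays. We regard a strategy from a given position as a tree of
plays. This tree is a set, as moves are sets.

\begin{table}[h]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|l|l}
    Player & Position & Move\\\hline
    Duplicator & claim $\phi$ & set $Z$ admissible at $\phi$\\
    Spoiler & set $Z$ of claims & claim $\psi\in Z$
  \end{tabular}
  \vspace{2mm}
  \caption{The existential conformance game}\label{tab:game}
\end{table}

\noindent On conformances, the rules agree with those of the basic
game:

\begin{lem}\label{lem:adm}
  Let $\EM(M_0)$ have coequalizers, and let~$u$ be a least model
  of~$Z$. Then~$Z$ is admissible at~$\phi$ iff $\Phi u\models\phi$. In
  particular, if~$M_0$ lifts a set functor, then a set~$Z$ of
  conformances is admissible at~$P$ iff~\eqref{eq:basic} holds.
\end{lem}
\begin{proof}
  The first statement is immediate from Lemma~\ref{lem:mono}. For the
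  second, $\mu^{00}$ is an algebra structure on every~$P_v$
  \cite[Lemma~III.4]{FSW}. So~$v$ is a model of~$Z$ iff
  $C(Z)\sleq P_v$ iff $\iota\cdot\eta\le v$. Finally,
  \eqref{eq:basic} says that $\Phi(\iota\cdot\eta)\models P$.
\end{proof}

\noindent The additional claims make the game complete.

\begin{thm}\label{thm:fin}
  Let~$\mathbb M$ be any depth-1 graded monad on~$\catE$. Duplicator
  wins the $n$-round existential game at~$\phi$ iff
  $\gamma^{(n)}\models\phi$. In particular, she wins at a
  conformance~$P$ iff $P\sleq P^n$.
\end{thm}
\begin{proof}
  We use induction on~$n$, the case $n=0$ being the winning
  condition. Let~$Z$ be a winning move at~$\phi$ in the $(n+1)$-round
  game. By induction, $\gamma^{(n)}$ is a model of~$Z$, so its
  successor $\gamma^{(n+1)}$ satisfies~$\phi$.

  Conversely, let $\gamma^{(n+1)}\models\phi$. Duplicator plays
  $\{\exists\gamma^{(n)}\}$. If $v\colon X\to A_0$ is a model, i.e.\
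  $\gamma^{(n)}\le v$, then $\gamma^{(n+1)}\le v^A$ by
  Lemma~\ref{lem:mono}, so $v^A\models\phi$. Hence the move is
  admissible, and it is winning by induction.
\end{proof}

\begin{thm}\label{thm:inf}
  Let~$\mathbb M$ be depth-1, and let $\EM(M_0)$ have coequalizers, so
  that~$P^\infty$ is defined. Duplicator wins the infinite existential
  game at~$\phi$ iff some invariant valuation satisfies~$\phi$. In
  particular, she wins at a conformance~$P$ iff $P\sleq P^\infty$.
\end{thm}
\begin{proof}
  ($\Rightarrow$) Let~$W$ be the set of claims that occur in plays
  following a winning strategy at~$\phi$, and let~$w$ be a least model
  of~$W$ (Lemma~\ref{lem:joins}). At each $\psi\in W$, the strategy
  provides an admissible move $Z\subseteq W$. Since~$w$ is a model
  of~$Z$, we have $\Phi w\models\psi$. So~$\Phi w$ is a model of~$W$,
  whence $w\le\Phi w$. Moreover, $w\models\phi$.

  ($\Leftarrow$) Let~$v$ be invariant. By Lemma~\ref{lem:adm} and
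  because $v\le\Phi v$, the move $\{\exists v\}$ is admissible at
  every claim that~$v$ satisfies. This includes~$\phi$ and
  $\exists v$, so Duplicator can play it forever.

  The last statement follows by Lemma~\ref{lem:joins}.
\end{proof}

\noindent We refer to the `only if' parts of these theorems as
\emph{soundness}. Soundness persists when Duplicator's moves are
restricted.

\begin{rem}
  Depth~1 is indispensable for rules that mention only~$M_0$
  and~$M_1$. Given unary depth-1 operations $a,b$, adding the axiom
  $a(b(x))=b(a(x))$ changes neither~$M_0$ nor~$M_1$, but identifies
  the streams $abab\dots$ and $baba\dots$ at depth~$2$.

  Theorem~\ref{thm:fin} does extend to \emph{all} graded monads if
  claims may look ahead. To this end, let valuations be morphisms
  $X\to A_0$ into $M_\omega$-algebras $(A_k)_{k\in\nat}$~\cite{MPS},
  compared by graded homomorphisms. Read~$v^A$ as a valuation in the
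  shifted algebra $(A_{k+1})_k$, and $\gamma^{(n)}$ as a valuation in
  $(M_{n+k}1)_k$. Since graded homomorphisms can be shifted,
  Lemma~\ref{lem:mono} then holds without canonicity, and the proof of
  the theorem applies verbatim. This variant is less informative, as
  it lets Duplicator simply unfold the system.
\end{rem}

\noindent The assumption of~\cite{FSW} now has a precise meaning. It
says that a round can always be played without quantifiers.

\begin{prop}\label{prop:exact}
  Let~$M_0$ lift a set functor, and let sets with at most one element
  carry a unique conformance (as in all examples above). For an
  algebra~$O$, the following are equivalent.
  \begin{enumerate}
  \item $\mbar$ preserves initial homomorphisms $A\to O$ with~$A$
    nonempty.
  \item For every nonempty system $(X,\gamma)$ and every valuation
    $o\colon X\to O$, the set of basic conformances satisfied by~$o$
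    is admissible at each basic conformance satisfied by~$\Phi o$.
  \end{enumerate}
\end{prop}
\noindent The proof is in Appendix~\ref{app:exact}.

\section{Finite Syntax via Relational Structures}\label{sec:syntax}

\noindent The strategies used so far quantify over entire algebras. We
now show that finite formulae suffice, also in the infinite game.
Let~$\catE$ be one of the following.
\begin{itemize}
\item \emph{Horn case:} the category of models of a set of
  equality-free Horn clauses with finitely many premises, over
  finitary relation symbols. Examples are $\Eqv$ and $\Pre$.
\item \emph{Metric case:} $\PMet$ or $\HMet$, with relation symbols
  $=_\epsilon$ for $\epsilon\in[0,1]$, read as `distance at
  most~$\epsilon$'.
\end{itemize}
Directed colimits in~$\catE$ are formed on underlying sets. In the
Horn case, a relation holds in the colimit iff it holds at some
stage. In the metric case, the distance in the colimit is the infimum
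of the distances at the stages.

We call~$\mathbb M$ \emph{finitary} if~$M_0$ and~$M_1$ preserve
directed colimits and~$M_0$ preserves surjections (as all liftings
do). Then $\EM(M_0)$ is cocomplete, being the category of algebras of
an accessible monad on a locally presentable
category~\cite[2.78]{AR}, and its directed colimits are formed
in~$\catE$. Moreover,~$\mbar$ preserves directed colimits, since it is
a coequalizer of the functors $A\mapsto M_1M_0A$ and $A\mapsto M_1A$,
which do.

\begin{defn}
  A \emph{term} has the form $\sigma(z_1,\dots,z_k)$, where the~$z_i$
  are variables and $\sigma\in M_0\{1,\dots,k\}$. If~$z_i$ has value
  $g(i)$ in an algebra, then the term has value $g^\#(\sigma)$. An
  \emph{atom} is an equation between terms or a relation symbol
  applied to terms. A \emph{formula} has the form
  \begin{equation*}
    \exists y_1\dots y_k.\;\alpha_1\wedge\dots\wedge\alpha_l,
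  \end{equation*}
  where the~$\alpha_i$ are atoms whose variables are states or among
  the~$y_j$. Satisfaction by a valuation $X\to A$ is defined as usual,
  with witnesses taken from~$A$. Satisfaction is \emph{strict} if the
  witnesses can be chosen such that $d(s,t)<\epsilon$ for all atoms
  $s=_\epsilon t$. In the Horn case, satisfaction is always strict.
\end{defn}

\noindent Let~$\mathbb M$ be finitary. For a formula~$\psi$ with
set~$Y$ of bound variables, we can impose the atoms of~$\psi$ on
$M_0(X+Y)$, using coequalizers for equations and pushouts as in
Lemma~\ref{lem:joins} for relations. We obtain a valuation
$u_\psi\colon X\to B_\psi$ such that homomorphisms $B_\psi\to A$
correspond bijectively to valuations in~$A$ together with witnesses
for~$\psi$. We identify~$\psi$ with the claim $\exists u_\psi$.

\begin{lem}\label{lem:compact}
  Let~$\mathbb M$ be finitary. If~$\Phi v$ strictly satisfies a
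  formula~$\phi$, then~$v$ strictly satisfies a formula~$\psi$ such
  that $\{\psi\}$ is admissible at~$\phi$.
\end{lem}
\begin{proof}
  Let $v\colon X\to A$. Take a variable~$y_c$ for each $c\in A$, and
  let~$\Delta$ be the set of all atoms that hold strictly under~$v$
  and $y_c\mapsto c$. Consider the formulae
  $\psi=\exists Y.\bigwedge\Delta_0$, where~$Y$ is a finite set of
  variables~$y_c$ and $\Delta_0\subseteq\Delta$ is a finite set of
  atoms over $UX+Y$. All of them are strictly satisfied by~$v$.
  Ordered by inclusion of~$Y$ and~$\Delta_0$, they index a directed
  diagram of algebras~$B_\psi$ with a cocone to~$A$, compatible with
  the~$u_\psi$ and~$v$.

  We show that this cocone is a colimit. A cocone to an algebra~$C$
  amounts to a valuation $w\colon X\to C$ and a map $f\colon UA\to UC$
  such that~$\Delta$ holds under~$w$ and $y_c\mapsto f(c)$. The atoms
  $x=y_{v(x)}$ give $w=f\cdot v$. The relational atoms make~$f$ a
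  morphism; in the metric case, they give $d(f(c),f(c'))\le\epsilon$
  whenever $d(c,c')<\epsilon\le1$. The atoms
  $\sigma(y_{c_1},\dots,y_{c_k})=y_c$ say that~$f$ preserves values of
  terms. Now every element of $M_0A$ has the form $M_0g(\sigma)$ for
  some $g\colon\{1,\dots,k\}\to A$, because~$M_0$ preserves the
  surjection $UA\to A$ and the directed union of the finite subsets
  of~$UA$. So~$f$ is a homomorphism, and it is the unique mediating
  one.

  It follows that $\mbar A$ is the directed colimit of the
  $\mbar B_\psi$, compatibly with the $\Phi u_\psi$ and~$\Phi v$. The
  finitely many witnesses for~$\phi$ in $\mbar A$ come from some
  stage. The finitely many atoms of~$\phi$ hold strictly in the
  colimit, so they all hold at some later stage~$\psi$. Thus
  $\Phi u_\psi\models\phi$, and we conclude by Lemma~\ref{lem:adm}.
\end{proof}

\begin{thm}\label{thm:syntax}
  Let~$\mathbb M$ be depth-1 and finitary, and restrict Duplicator to
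  playing a single formula in each round. She wins the $n$-round game
  at every formula strictly satisfied by~$\gamma^{(n)}$, and the
  infinite game at every formula strictly satisfied by an invariant
  valuation. Hence, the following holds for $n\in\nat\cup\{\infty\}$.
  \begin{enumerate}
  \item In the Horn case, a relational atom holds in~$P^n$ iff
    Duplicator wins the $n$-round game at it.
  \item In the metric case, the distance of $s,t\in M_0X$ in~$P^n$ is
    the infimum of all~$\epsilon$ such that Duplicator wins the
    $n$-round game at $s=_\epsilon t$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Strict satisfaction is upwards closed, and
  $\gamma^{(i+1)}\le\Phi\gamma^{(i)}$ by Lemma~\ref{lem:mono}. So by
  Lemma~\ref{lem:compact}, Duplicator can ensure that with~$i$ rounds
  left, the position is strictly satisfied by~$\gamma^{(i)}$. In the
  same way, if $v\le\Phi v$, then she can ensure that the position is
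  always strictly satisfied by~$v$. The two consequences follow by
  soundness and Lemma~\ref{lem:joins}. (At $s=_1t$, she wins by always
  playing the empty conjunction.)
\end{proof}

\noindent In the metric case, one thus obtains a game for
$d(s,t)\le\epsilon$ by letting Spoiler open with some
$\epsilon'\in(\epsilon,1]$. To measure the amount of quantification
needed, we use the \emph{$k$-variable game}, in which Duplicator may
play arbitrary sets of formulae with at most~$k$ bound variables
each. The basic game with single edges as basic conformances is a
restriction of the $0$-variable game.

\section{Examples}

\noindent Let $\act$ be a metric space of labels. We write~$\Dist$ for
the monad of finitely supported distributions on $\PMet$ under the
Wasserstein distance, and~$\boxplus$ for the product of spaces under
the truncated sum of distances. The graded monad
$M_n=\Dist(\act^{\boxplus n}\boxplus{-})$ describes probabilistic
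trace distance on labelled Markov chains~\cite{Spectra,FSW}. It is
depth-1: Each~$M_nY$ is a free algebra, so the relevant coequalizers
split. It is finitary, since a Wasserstein distance depends
continuously on finitely many distances. As $M_01=1$, calling the
bluff never succeeds, so a winning strategy of Duplicator in the
infinite game wins all finite games.

We obtain $M_1$-algebras from convex subsets $A_0,A_1$ of normed
spaces, of diameter at most~$1$, together with a nonexpansive map
$g\colon\act\boxplus A_0\to A_1$ that is affine in its second
argument. The algebra structures take barycentres, and~$a^{10}$ takes
the expectation of~$g$.

\subsubsection*{Probabilistic Trace Distance}
First let~$\act$ be discrete. Then~$P^n$ is the total variation
distance of the distributions on traces of length~$n$, and we are in
the setting of \cite[Example~IV.8.2]{FSW}.

\begin{thm}\label{thm:gap}
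  For every $\theta\in(0,1)$ there is a chain with three states,
  including~$s$ and~$t$, such that the distance of $s,t$ is at
  most~$\theta$ at every depth, while for every $\epsilon<1-\theta$,
  Duplicator loses at $s=_\epsilon t$ in the infinite $0$-variable
  game and in all sufficiently long finite ones. In particular, the
  basic game is incomplete, and~$\mbar$ does not preserve initial
  arrows into the algebras $M_i1$.
\end{thm}
\begin{proof}
  Take labels $a,b,c$, states $s,t,z$, and parameters
  $\delta,\lambda\in[0,1]$. The state~$z$ loops with label~$c$. With
  probability~$\lambda$, each of~$s,t$ emits~$c$ and moves
  to~$z$. Otherwise, it tosses a coin, emits the result~$a$ or~$b$,
  and stays where it is. The coin of~$s$ shows~$a$ with probability
  $(1+\delta)/2$, and that of~$t$ with probability $(1-\delta)/2$.

  For $\rho\in[0,1]$, let $v_\rho\colon X\to[-\rho/2,\rho/2]$ map
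  $s,t,z$ to $\rho/2,-\rho/2,0$. Define an $M_1$-algebra~$A$ by
  $A_0=[-\rho/2,\rho/2]$, $A_1=[-1/2,1/2]$, $g(c,r)=0$, and
  \begin{equation*}
    g(a,r)=r+\tfrac{1-\rho}2,\qquad g(b,r)=r-\tfrac{1-\rho}2 .
  \end{equation*}
  Then $v_\rho^A$ maps $s,t,z$ to $\rho'/2,-\rho'/2,0$, where
  \begin{equation*}
    \rho'=(1-\lambda)(\rho+\delta(1-\rho)).
  \end{equation*}
  That is, $v_\rho^A$ is~$v_{\rho'}$ followed by an isometric
  inclusion, so the two valuations satisfy the same quantifier-free
  formulae. Put $\rho_0=0$ and $\rho_{n+1}=\rho_n'$, and note that
  $v_0\cong\gamma^{(0)}$. By induction on~$n$ and the definition of
  admissibility, $v_{\rho_n}$ satisfies every position that Duplicator
  wins in the $n$-round $0$-variable game. So she wins at
  $s=_\epsilon t$ only if $\epsilon\ge\rho_n$. For $\lambda,\delta>0$,
  \begin{equation*}
    \lim_n\rho_n=1-\frac{\lambda}{\lambda+(1-\lambda)\delta}
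    \ge1-\frac\lambda\delta .
  \end{equation*}

  On the other hand, by Cauchy-Schwarz, distributions $p,q$ have total
  variation distance at most
  $(1-(\sum_i\sqrt{p_iq_i})^2)^{1/2}$. For~$K$ tosses of the two
  coins, this bound is $(1-(1-\delta^2)^K)^{1/2}\le\delta\sqrt K$. The
  number~$K$ of tosses before the first~$c$ has the same law from~$s$
  and from~$t$, with mean at most $1/\lambda$. By Jensen's inequality,
  the distance of $s,t$ at any depth is therefore at most
  $\delta/\sqrt\lambda$. Now take $\delta=\theta^3$ and
  $\lambda=\theta^4$.
\end{proof}

\noindent For a small instance, take $\lambda=0$ and $\delta=1/2$. The
distributions on $aa,ab,ba,bb$ are $(9,3,3,1)/16$ and $(1,3,3,9)/16$,
at distance~$1/2$, but $\rho_2=3/4$.

The defect does not lie in the particular rule~\eqref{eq:basic}. Call
a notion of admissibility \emph{local} if, for a given state space and
number of remaining rounds, the moves it allows at $s=_\epsilon t$
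depend on~$\gamma$ only through $\gamma^\#(s)$ and~$\gamma^\#(t)$.

\begin{prop}\label{prop:local}
  No game on quantifier-free formulae with a local notion of
  admissibility is sound and complete for probabilistic trace distance
  at depths~$1$ and~$2$.
\end{prop}
\begin{proof}
  Take states $s,t,x$ and four labels. Let~$s$ and~$t$ emit the labels
  with probabilities $(4,0,1,3)/8$ and $(2,2,1,3)/8$. Let~$x$ emit
  them with probabilities $(2,2,2,2)/8$ in one chain and $(2,2,0,4)/8$
  in another. The transition of~$s$ with the first label leads to~$x$,
  and all other transitions lead to~$t$. In both chains, distributions
  $\mu,\nu$ on states have depth-1 distance
  \begin{equation*}
    \tfrac14|\mu(s)-\nu(s)|+\tfrac18|\mu(x)-\nu(x)|.
  \end{equation*}
  So the same quantifier-free formulae hold at depth~$1$. If the
  one-round game is correct, then by locality, the two-round game at
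  $s=_{1/4}t$ has the same winner in both chains. But the depth-2
  distance of $s,t$ is $\frac12(\frac14+\frac14)=\frac14$ in the first
  chain and $\frac12(\frac5{16}+\frac14)=\frac9{32}$ in the second.
\end{proof}

\noindent We show next that one variable is enough. Measures are
finitely supported, and we identify points with Dirac measures. The
following cancellation property is in the spirit of~\cite{CF}.

\begin{lem}\label{lem:norm}
  For every $\Dist$-algebra $(A,\beta)$, there is a seminorm~$N$ on
  the signed measures of total mass~$0$ on~$A$ such that
  $N(\mu-\nu)=d(\beta(\mu),\beta(\nu))$ for all
  distributions~$\mu,\nu$.
\end{lem}
\begin{proof}
  For nonnegative measures $\mu,\nu$ of equal mass $m>0$, put
  $e(\mu,\nu)=m\cdot d(\beta(\mu/m),\beta(\nu/m))\le m$, and put
  $e(0,0)=0$. Then~$e$ is symmetric, positively homogeneous, and
  satisfies the triangle inequality. Since~$\beta$ is a nonexpansive
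  algebra structure,
  $e(\mu+\mu',\nu+\nu')\le e(\mu,\nu)+e(\mu',\nu')$.

  Let~$\tau$ be nonnegative of mass~$rm$, and put
  $c=e(\mu+\tau,\nu+\tau)\le e(\mu,\nu)$. Replacing copies of~$\mu$
  by~$\nu$ one at a time gives $e(j\mu+\tau,j\nu+\tau)\le jc$ for
  $j\in\nat$. Replacing~$\tau$ by~$r\mu$ and by~$r\nu$ then gives
  $(j+r)\,e(\mu,\nu)\le jc+2rm$. Letting $j\to\infty$, we obtain
  $e(\mu,\nu)=c$. So $e(\mu,\nu)$ depends only on $\mu-\nu$, and
  defines~$N$.
\end{proof}

\noindent Let~$w$ be a signed measure on~$X$, with total mass~$m(w)$.
For $\epsilon\ge|m(w)|/2$, put
\begin{equation*}
  \phi(w,\epsilon)\;:=\;\exists y.\;N(w-m(w)\,y)\le\epsilon-|m(w)|/2 .
\end{equation*}
After normalizing the positive and negative parts of $w-m(w)y$, this
is a formula with at most one atom. For distributions $s,t$, the
formula $\phi(s-t,\epsilon)$ is equivalent to $s=_\epsilon t$. For a
label~$a$, put $w_a(x')=\sum_xw(x)\gamma(x)(a,x')$; below,~$a$ ranges
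over the finitely many labels with $w_a\neq0$.

\begin{thm}\label{thm:tv}
  If $\epsilon_a\ge|m(w_a)|/2$ for all~$a$ and
  $\sum_a\epsilon_a\le\epsilon$, then the set of all
  $\phi(w_a,\epsilon_a)$ is admissible at $\phi(w,\epsilon)$. For
  $n\in\nat\cup\{\infty\}$, Duplicator wins the $n$-round $1$-variable
  game at $s=_\epsilon t$ iff $s,t$ have distance at most~$\epsilon$
  in~$P^n$, and she needs only moves of this form. Moreover,~$P^\infty$
  is the pointwise supremum of the finite-depth distances.
\end{thm}
\begin{proof}
  Let~$A$ be an $M_1$-algebra, and let $v\colon X\to A_0$ satisfy each
  $\phi(w_a,\epsilon_a)$ with witness~$y_a$. Put $m_a=m(w_a)$ and
  $m=m(w)=\sum_am_a$; by symmetry, assume $m\ge0$. We apply maps to
  measures by taking images. Each label~$a$ induces a homomorphism
  $h_a\colon A_0\to A_1$, $y\mapsto a^{10}(a,y)$, which does not
  increase~$N$. Since $v^A(x)$ is the barycentre of
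  $\sum_{a,x'}\gamma(x)(a,x')\,h_a(v(x'))$, we have
  $N(v^A(w)-\sum_ah_a(v(w_a)))=0$. For $\tau=\sum_am_a\,h_a(y_a)$, we
  thus get
  \begin{equation*}\textstyle
    N(v^A(w)-\tau)\le\sum_a(\epsilon_a-|m_a|/2).
  \end{equation*}
  Write $\tau=\tau^+-\tau^-$ according to the signs of the~$m_a$, and
  let~$y$ be the barycentre of the normalization of~$\tau^+$ (or
  arbitrary if $\tau^+=0$). The mass of~$\tau^-$ is
  $c=(\sum_a|m_a|-m)/2$ and that of~$\tau^+$ is $m+c$. So
  $N(\tau-my)=N(cy-\tau^-)\le c$. Adding the two bounds shows that~$y$
  witnesses $v^A\models\phi(w,\epsilon)$.

  Let $f_n(w)$ be half the $\ell_1$-norm of the signed measure
  that~$w$ induces on traces of length~$n$. Then $f_0(w)=|m(w)|/2$,
  $f_n\le f_{n+1}$, and $f_{n+1}(w)=\sum_af_n(w_a)$. Hence
  $f_\infty=\sup_nf_n$ satisfies
  $f_\infty(w)=\sum_af_\infty(w_a)$. If $f_n(w)\le\epsilon$, then
  Duplicator wins the $n$-round game by choosing
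  $\epsilon_a=f_{n-1}(w_a)$ and continuing in the same way, where
  $\infty-1=\infty$. For finite~$n$, the converse is soundness. Since
  a win in the infinite existential game implies a win in all finite
  ones, she wins that game at $s=_\epsilon t$ iff
  $f_\infty(s-t)\le\epsilon$. By Theorem~\ref{thm:inf},
  $f_\infty(s-t)$ is therefore the distance in~$P^\infty$.
\end{proof}

\noindent In words, Duplicator divides her budget~$\epsilon$ among the
labels, and Spoiler picks a label.

\subsubsection*{Probabilistic Traces over Metric Labels}
Theorem~\ref{thm:syntax} provides a game with finite moves for every
metric space of labels, a setting in which characteristic modal logics
with unary modalities do not exist in general~\cite{Spectra}. Here,
the number of variables cannot be bounded. The proof is inspired by
the linear structure of spaces of Lipschitz
functions~\cite{Lindenstrauss}.

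\begin{thm}\label{thm:metric}
  For all $k\in\nat$ and $C\ge1$, there are $\epsilon>0$, a finite
  metric space of labels, and a finite chain with states $s,t$ of
  depth-2 distance at most~$\epsilon$ such that Duplicator loses the
  two-round $k$-variable game at $s=_{C\epsilon}t$.
\end{thm}
\begin{proof}
  Put $K=2^{k+1}$, take an integer $r>(4KC)^4$, and put
  $\epsilon=r^{-3/4}$. Let $\act=Q+Q'$, where $Q,Q'$ are copies of
  $\{-1,1\}^r$. For $a,b\in Q$, put $d(a,b)=\|a-b\|_2/(2\sqrt r)$. All
  other pairs of distinct labels have distance~$1$. The states are
  $s,t,z$, and~$x_a$ for $a\in Q$. Both~$s$ and~$t$ emit a uniformly
  random $a\in Q$; then~$s$ moves to~$x_a$ and~$t$ moves to~$z$. The
  state~$z$ emits $\xi\in Q'$ with probability~$2^{-r}$, and~$x_a$
  does so with probability $2^{-r}(1+\langle a,\xi\rangle/r)$; both
  move to~$z$.

  \emph{The distance.} Put $S=\langle a,\xi\rangle$. The traces
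  $(a,\xi)$ from~$t$ are uniformly distributed, and those from~$s$
  have density $1+S/r$. Where $S>0$, we transport the excess mass by
  flipping, in~$a$, a uniformly chosen set of~$S$ coordinates in
  which~$a$ and~$\xi$ agree. This turns~$S$ into~$-S$ at cost
  $\sqrt{S/r}$ per unit of mass, and by symmetry fills the deficit
  exactly. As $\mathbb E[S^2]=r$ under the uniform distribution, the
  total cost is at most
  \begin{equation*}
    \mathbb E[(|S|/r)^{3/2}]\le(\mathbb E[S^2]/r^2)^{3/4}=\epsilon .
  \end{equation*}

  \emph{The game.} Let~$\upsilon$ be the uniform distribution
  on~$Q'$. Let $v\colon X\to\Dist Q'$ be $\gamma^{(1)}$ followed by
  the homomorphism that fixes~$Q'$ and sends all of~$Q$
  to~$\upsilon$. For $c\in\mathbb R^r$, put
  $e_c(\xi)=2^{-r}\langle c,\xi\rangle$. Then
  $v(x_a)=\upsilon+e_{a/r}$, and~$v$ maps $s,t,z$ to~$\upsilon$.
  Khintchine's inequality~\cite{Szarek} states that
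  $\|c\|_2\le\sqrt2\,\|e_c\|_1$, so the linear map
  $T\colon e_c\mapsto c$ has norm at most~$2$. Let~$B$ be the Euclidean
  ball of radius~$1/2$ around~$0$ in~$\mathbb R^r$, and define
  $w\colon X\to B$ by $w(x)=T(v(x)-\upsilon)/(4K)$.

  We claim that~$w$ satisfies every $k$-variable formula that~$v$
  satisfies, say with witnesses $y_1,\dots,y_k$. In a
  finite-dimensional normed space, every hyperplane $\ker\ell$ is the
  image of a projection of norm at most~$2$, namely
  $x\mapsto x-\ell(x)e$ where $\|\ell\|=\|e\|=\ell(e)=1$. Using this
  at most~$k$ times, we extend~$T$ with norm at most~$K$ to the span
  of its domain and the $y_i-\upsilon$. Then
  $\mu\mapsto T(\mu-\upsilon)/(4K)$ is a nonexpansive affine map from
  the convex hull of $v[X]$ and the~$y_i$ into~$B$. It takes~$v$
  to~$w$, and the~$y_i$ to witnesses for~$w$.

  Now suppose that~$Z$ is a winning first move at
  $s=_{C\epsilon}t$. By soundness, $\gamma^{(1)}$ is a model of~$Z$,
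  hence so are~$v$ and~$w$. Define an $M_1$-algebra by $A_0=B$,
  $A_1=[-1/2,1/2]$, $g(a,y)=\langle a,y\rangle/\sqrt r$ for $a\in Q$,
  and $g(\xi,y)=0$ for $\xi\in Q'$; the map~$g$ is nonexpansive by
  Cauchy-Schwarz. Then
  $w^A(s)-w^A(t)=1/(4K\sqrt r)>C\epsilon$, so~$Z$ is not admissible, a
  contradiction.
\end{proof}

\subsubsection*{Preorders Presented by Flat Inequations}
Let~$\Sigma$ be a finite signature. A \emph{flat term} is an operation
symbol applied to variables. A finite set of inequations between flat
terms defines a functor~$F$ on~$\Pre$: The preorder~$FY$ consists of
the flat terms over~$Y$, under the least preorder that contains all
instances of the inequations and makes the operations monotone. The
branching-time graded monad $M_n=F^n$ is depth-1 and finitary, with
$\mbar=F$. On a finite system, the basic game has finitely many
positions. The behavioural preorder, however, can be as complex as
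Theorem~\ref{thm:syntax} permits.

\begin{thm}\label{thm:analytic}
  For every such~$F$, the problem whether $x\le y$ holds in~$P^\infty$,
  for states $x,y$ of a finite discrete system, is
  in~$\Sigma^1_1$. There is a fixed~$F$ for which it is
  $\Sigma^1_1$-complete.
\end{thm}
\begin{proof}
  Least models of finite sets of formulae are finite and computable,
  so admissibility is decidable by Lemma~\ref{lem:adm}. By
  Theorem~\ref{thm:syntax}, $x\le y$ holds iff there is an infinite
  sequence of formulae, starting with this atom, in which each formula
  is an admissible move at its predecessor. This is a
  $\Sigma^1_1$-statement. Hardness is proved in
  Appendix~\ref{app:analytic}.
\end{proof}

\begin{cor}
  For this~$F$, there is a single finite system with an atom at which
  Duplicator wins the infinite existential game but loses the infinite
  $k$-variable game for every~$k$.
\end{cor}
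\begin{proof}
  Up to renaming of variables and repetition of atoms, the
  $k$-variable game is finite, and computable from~$k$ and the
  system. If the statement failed, then the problem in
  Theorem~\ref{thm:analytic} would be recursively enumerable.
\end{proof}

\section{Conclusion and Future Work}

\noindent Existential claims make graded conformance games complete
without preservation of initial arrows, at finite and at infinite
depth, and in finitary settings they can be taken to be finite
formulae. The extension is needed already for total variation
distance, where one variable suffices. In general, no bound on the
number of variables is possible, for distances or for preorders.

The label spaces in Theorem~\ref{thm:metric} grow with~$k$. We do not
know whether a bounded number of variables suffices for each fixed
finite metric space of labels. For topological spaces,
Theorems~\ref{thm:fin} and~\ref{thm:inf} apply, but we have no finite
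syntax. It also remains to identify classes of semantics, beyond those
that preserve initial arrows, for which the infinite game is decidable.

\begin{thebibliography}{99}
\bibitem{AL} M.~Abadi, L.~Lamport. The existence of refinement
  mappings. \emph{Theor.\ Comput.\ Sci.} 82, 1991.
\bibitem{AHS} J.~Ad\'amek, H.~Herrlich, G.~Strecker. \emph{Abstract
  and Concrete Categories}. Wiley, 1990.
\bibitem{AR} J.~Ad\'amek, J.~Rosick\'y. \emph{Locally Presentable and
  Accessible Categories}. Cambridge University Press, 1994.
\bibitem{BBKK} P.~Baldan, F.~Bonchi, H.~Kerstan, B.~K\"onig.
  Coalgebraic behavioral metrics. \emph{Log.\ Methods Comput.\ Sci.}
  14(3), 2018.
\bibitem{Fixpoint} P.~Baldan, B.~K\"onig, C.~Mika-Michalski,
  T.~Padoan. Fixpoint games on continuous lattices. POPL 2019.
\bibitem{BD} M.~B\'ilkov\'a, M.~Dost\'al. Moss' logic for ordered
  coalgebras. arXiv:1901.06547.
\bibitem{CF} V.~Capraro, T.~Fritz. On the axiomatization of convex
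  subsets of Banach spaces. \emph{Proc.\ Amer.\ Math.\ Soc.} 141, 2013.
\bibitem{CM} A.~Chandra, P.~Merlin. Optimal implementation of
  conjunctive queries in relational data bases. STOC 1977.
\bibitem{CK} T.~Chen, S.~Kiefer. On the total variation distance of
  labelled Markov chains. CSL-LICS 2014.
\bibitem{DMS} U.~Dorsch, S.~Milius, L.~Schr\"oder. Graded monads and
  graded logics for the linear time -- branching time spectrum.
  CONCUR 2019.
\bibitem{Rewriting} J.~Endrullis, H.~H.~Hansen, D.~Hendriks,
  A.~Polonsky, A.~Silva. A coinductive framework for infinitary
  rewriting and equational reasoning. RTA 2015.
\bibitem{FordEA} C.~Ford, S.~Milius, L.~Schr\"oder, H.~Beohar,
  B.~K\"onig. Graded monads and behavioural equivalence games.
  LICS 2022.
\bibitem{FSW} J.~Forster, L.~Schr\"oder, P.~Wild. Conformance games
  for graded semantics. LICS 2025, pp.~555--567. arXiv:2411.03069.
\bibitem{Spectra} J.~Forster, L.~Schr\"oder, P.~Wild, H.~Beohar,
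  S.~Gurke, B.~K\"onig, K.~Messing. Quantitative graded semantics and
  spectra of behavioural metrics. CSL 2025.
\bibitem{Threshold} J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig,
  P.~Nora. Computing distinguishing formulae for threshold-based
  behavioural distances. arXiv:2602.12084.
\bibitem{GRS} R.~Giacobazzi, F.~Ranzato, F.~Scozzari. Making abstract
  interpretations complete. \emph{J.~ACM} 47, 2000.
\bibitem{Harel} D.~Harel. Effective transformations on infinite trees,
  with applications to high undecidability, dominoes, and fairness.
  \emph{J.~ACM} 33, 1986.
\bibitem{Codensity} Y.~Komorida, S.~Katsumata, N.~Hu, B.~Klin,
  I.~Hasuo. Codensity games for bisimilarity. LICS 2019.
\bibitem{Lindenstrauss} J.~Lindenstrauss. On nonlinear projections in
  Banach spaces. \emph{Michigan Math.~J.} 11, 1964.
\bibitem{Linton} F.~E.~J.~Linton. Coequalizers in categories of
  algebras. In \emph{Seminar on Triples and Categorical Homology
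  Theory}, Springer, 1969.
\bibitem{MPS} S.~Milius, D.~Pattinson, L.~Schr\"oder. Generic trace
  semantics and graded monads. CALCO 2015.
\bibitem{Nominal} H.~Schulze, L.~Schr\"oder, \"U.~Cengiz. Graded
  semantics of nominal systems. arXiv:2510.24353.
\bibitem{Stirling} C.~Stirling. Bisimulation, modal logic and model
  checking games. \emph{Log.~J.\ IGPL} 7, 1999.
\bibitem{Szarek} S.~Szarek. On the best constants in the Khinchin
  inequality. \emph{Studia Math.} 58, 1976.
\end{thebibliography}

\appendices

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

\noindent $1)\Rightarrow2)$ is the argument of~\cite{FSW}. Let~$Z$ be
the set of basic conformances below~$P_o$. Then $C(Z)=P_o$, and
$o=h\cdot u$, where $u=\iota\cdot\eta$ is a least model of~$Z$ and
$h\colon P_o\to O$ is initial. Since $\mbar h$ is initial and
$\Phi o=\mbar h\cdot\Phi u$, we have $P_{\Phi o}=P_{\Phi u}$. Now apply
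Lemma~\ref{lem:adm}.

$2)\Rightarrow1)$. Let $h\colon A\to O$ be initial, with~$A$
nonempty. The coequalizer $q\colon M_1A\to\mbar A$ is surjective. If
$M_1A$ is empty, then so is $\mbar A$, and $\mbar h$ is initial because
the empty set carries only one conformance. So let $M_1A$ be
nonempty. By the assumption on singletons, constant maps are
morphisms. Put $X=A+M_1A$. Let $\gamma\colon X\to M_1X$ be constant
on~$A$ and equal to $M_1\mathsf{inl}$ on~$M_1A$. Let
$e\colon X\to A$ be the identity on~$A$ and constant on~$M_1A$, and put
$o=h\cdot e$.

Since~$h$ is initial, $P_o=P_e$. So~$e$ satisfies all basic
conformances that~$o$ satisfies, and 2) yields
$P_{\Phi o}\sleq P_{\Phi e}$. With $g=(\Phi e)^\#$, this reads
\begin{equation*}
  g^\bullet(\mbar h)^\bullet\mbar O\sleq g^\bullet\mbar A .
\end{equation*}
On the summand $M_1A$, the valuation~$\Phi e$ equals~$q$, so~$g$ is
surjective. Reindexing along a section of~$Ug$ gives
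$(\mbar h)^\bullet\mbar O\sleq\mbar A$. The reverse inequality holds
because $\mbar h$ is a morphism, so $\mbar h$ is initial.\qed

\section{Details for Theorem~\ref{thm:analytic}}\label{app:analytic}

\noindent We reduce from the \emph{recurring tiling problem}, which is
$\Sigma^1_1$-complete~\cite{Harel}: Given a finite set of Wang tiles
and a tile~$t_0$, is there a tiling of $\nat\times\nat$ in which~$t_0$
occurs infinitely often in the first column? The reduction uses that
behavioural preorders nest a transitive closure within a greatest
fixpoint, as in coinductive accounts of infinitary
rewriting~\cite{Rewriting}.

\subsubsection*{The Functor}
Let $\Gamma=\{0,1,\#\}$, and let $\Gamma'=\{a'\mid a\in\Gamma\}$ be a
copy. The \emph{letters} form the poset
$\Lambda=\Gamma+\Gamma'+\Gamma^2$, whose strict inequalities are
$a<(a,b)$ and $b'<(a,b)$. The signature has the letters
and~$\mathsf s$ as unary operations, a $\Lambda$-ary
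operation~$\mathsf q$, a constant $\mathsf{nil}$, a $7$-ary
operation~$\sfr$, and $13$-ary operations $\sfr_1,\sfr_2$. With
$\ell,m$ ranging over letters and $\bar z=(z_1,\dots,z_6)$, the
inequations are
\begin{gather}
  \ell(x)\le m(x)\ \ (\ell<m),\qquad \ell(x)\le\mathsf s(x),\notag\\
  \ell(x_\ell)\le\mathsf q((x_m)_{m\in\Lambda}),\notag\\
  \#(x)\le\sfr(x,\bar z),\label{ax:enter}\\
  \sfr(x,\bar z)\le\sfr_1(x,u,u,y,u,y,y,\bar z),\label{ax:guess}\\
  \sfr_1(e,e,f,f,u,y,w,\bar z)\le\sfr_2(e,e,f,f,u,y,w,\bar z),
    \label{ax:match}\\
  \sfr_2(\bar z,y,\bar z)\le\sfr(y,\bar z).\label{ax:check}
\end{gather}

Let~$T$ be the set of finite and infinite $\Sigma$-trees, identified
with the set of flat terms over~$T$. For a preorder~$R$ on~$T$, we
then have the preorder~$FR$ on~$T$. Let~$\preceq$ be the greatest
fixpoint of $R\mapsto FR$; it contains every preorder~$R$ with
$R\subseteq FR$ (\emph{coinduction}). The coalgebra $(T,\preceq)$ is
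final. Indeed, let $h\colon Y\to T$ be the unfolding of an
$F$-coalgebra $(Y,\delta)$, and let~$R$ be the least preorder
making~$h$ monotone. Then $h=Fh\cdot\delta$ is also monotone
into~$FR$, so $R\subseteq FR$ and hence $R\subseteq{\preceq}$.
Consequently, $x\le y$ holds in~$P^\infty$ iff the unfoldings of~$x$
and~$y$ are related by~$\preceq$.

Since ${\preceq}=F({\preceq})$, we have $t\preceq t'$ iff there is a
finite \emph{chain} from~$t$ to~$t'$ in which each step is an instance
of an inequation or a \emph{monotonicity step}. The latter keeps the
root and increases the children with respect to~$\preceq$.

\subsubsection*{Streams and Automata}
We view streams $x\in\Lambda^\omega$ as trees, and let
$\top=\mathsf s(\top)$. We view a state~$p$ of a partial deterministic
automaton over~$\Lambda$ as the tree $\mathsf q((p_m)_m)$, where~$p_m$
is the $m$-successor of~$p$, or $\mathsf{nil}$ if there is none. A
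stream is \emph{accepted} by~$p$ if the run on it is infinite.

\begin{lem}\label{lem:streams}
  On streams, $\preceq$ is the pointwise order. Moreover, a tree~$t$
  satisfies $t\preceq\top$ and $t\preceq p$ iff it is a stream that
  lies pointwise below a stream accepted by~$p$.
\end{lem}
\begin{proof}
  No inequation leads from a root that is not a letter to a letter. So
  a chain from $\ell(x)$ to $m(y)$ yields $\ell\le m$ and
  $x\preceq y$. Iterating shows that~$\preceq$ implies the pointwise
  order on streams. The converse holds by coinduction.

  Let $t\preceq\top$ and $t\preceq p$. Letters are the only roots from
  which chains reach both~$\mathsf s$ and~$\mathsf q$, so
  $t=\ell(t')$. The two chains yield $t'\preceq\top$ and
  $t'\preceq p_m$ for some $m\ge\ell$. As $\mathsf{nil}$ is comparable
  only to itself, $p_m\neq\mathsf{nil}$. Iterating shows that~$t$ is a
  stream below an accepted one. Conversely, let~$R$ consist of the
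  diagonal, all $(x,\top)$ with~$x$ a stream, and all $(x,p)$
  with~$x$ accepted by~$p$. This is a preorder with $R\subseteq FR$,
  by the chains $\ell(x),\ell(\top),\top$ and
  $\ell(x),\ell(p_\ell),p$. We conclude by coinduction, the first
  statement, and transitivity.
\end{proof}

\noindent Let $S\subseteq\Gamma^\omega\times\Gamma^\omega
=(\Gamma^2)^\omega$ be the set of streams accepted by a state~$p_S$ of
a finite automaton. Let $p_=$, $p_{\Gamma'}$, $p_\Gamma$ accept
exactly the diagonal of~$\Gamma^\omega$, the set $(\Gamma')^\omega$,
and the set~$\Gamma^\omega$, respectively. Put
\begin{equation*}
  \bar p=(p_S,\top,p_=,\top,p_{\Gamma'},p_\Gamma),\qquad
  c=\sfr(c,\bar p).
\end{equation*}

\begin{lem}\label{lem:step}
  Let $x\in\Gamma^\omega$ and $y\in T$. Then $(x,y)\in S$ iff there
  are trees $e,f,u$ such that $x,u\preceq e$ and $u,y\preceq f$, and
  $(e,e,f,f,u,y)\preceq\bar p$ componentwise.
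\end{lem}
\begin{proof}
  We use Lemma~\ref{lem:streams}. If $(x,y)\in S$, then take
  $e=(x,y)$, $f=(y,y)$, and the primed copy $u=y'$. Conversely, let
  $e,f,u$ be given. Then $u,y\preceq f\preceq\top$. As the letters in
  $\Gamma+\Gamma'$ are minimal, $u\in(\Gamma')^\omega$ and
  $y\in\Gamma^\omega$. The tree~$e$ lies pointwise below some
  $(x_1,y_1)\in S$, which forces $x=x_1$ and $u=y_1'$. The tree~$f$
  lies pointwise below some $(y_2,y_2)$, which forces $u=y_2'$ and
  $y=y_2$. So $(x,y)=(x_1,y_1)\in S$.
\end{proof}

\noindent We write~$S^*$ for the reflexive-transitive closure of~$S$.

\begin{lem}\label{lem:recur}
  A stream $x\in\Gamma^\omega$ satisfies $x\preceq c$ iff there are
  $x_0,x_1,\ldots\in\Gamma^\omega$ such that $x=\#(x_0)$ and
  $x_i\mathrel{S^*}\#(x_{i+1})$ for all~$i$.
\end{lem}
\begin{proof}
  ($\Rightarrow$) A chain from~$x$ to~$c$ must leave the letters
  via~\eqref{ax:enter}. As~$\#$ is minimal, $x=\#(x_0)$ for
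  some~$x_0$. Afterwards, the chain consists of monotonicity steps and
  cycles through \eqref{ax:guess}--\eqref{ax:check}. In this part, the
  last six children never decrease, so they are always
  below~$\bar p$.

  We show that whenever the chain is at a tree $\sfr(t,\bar z)$, there
  is $\hat x\in\Gamma^\omega$ with
  $x_0\mathrel{S^*}\hat x\preceq t$. This holds
  after~\eqref{ax:enter} and is preserved by monotonicity
  steps. Consider a cycle that takes the first child from~$t$
  to~$t'$. Let $u,y$ be the trees chosen in~\eqref{ax:guess}, and
  $e,f$ those in~\eqref{ax:match}. Then $\hat x\preceq t\preceq e$,
  $u\preceq e$, and $u,y\preceq f$. The application
  of~\eqref{ax:check} shows that $(e,e,f,f,u,y)\preceq\bar p$ and
  $y\preceq t'$. By Lemma~\ref{lem:step}, $(\hat x,y)\in S$, so~$y$
  can replace~$\hat x$.

  At the end of the chain, we obtain
  $x_0\mathrel{S^*}\hat x\preceq c$. Repeating the argument
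  with~$\hat x$ gives $\hat x=\#(x_1)$, and so on.

  ($\Leftarrow$) Let~$R$ be the preorder generated by~$\preceq$ and
  all pairs $(x,c)$ where~$x$ admits a sequence as in the
  statement. Then ${\preceq}=F({\preceq})\subseteq FR$. For
  $(y_1,y_2)\in S$, Lemma~\ref{lem:step} and
  \eqref{ax:guess}--\eqref{ax:check} give
  $\sfr(y_1,\bar p)\preceq\sfr(y_2,\bar p)$. So for~$x$ as above,
  \begin{equation*}
    x\preceq\sfr(x_0,\bar p)\preceq\sfr(\#(x_1),\bar p)
    \mathrel{FR}\sfr(c,\bar p)=c,
  \end{equation*}
  using $\#(x_1)\mathrel Rc$. Thus $R\subseteq FR$, and
  $R\subseteq{\preceq}$ by coinduction.
\end{proof}

\subsubsection*{The Reduction}
Given a tile set, encode the tiles by distinct nonzero binary words of
equal length. A \emph{row} is a stream encoding a sequence of
horizontally matching tiles. Let~$S$ consist of
\begin{itemize}
\item all $(0^\omega,y)$ where~$y$ is a row;
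\item all $(x,y)$ where $x,y$ are rows and~$y$ fits on top of~$x$; and
\item all $(x,\#(y))$ where $x,y$ are rows, $y$ fits on top of~$x$,
  and~$x$ begins with~$t_0$.
\end{itemize}
Each of the three sets is accepted by a finite partial deterministic
automaton, which needs to remember only the position within the
current code word and a bounded number of recent letters. By a product
construction, the same holds for~$S$, and the automaton is computable
from the tile set.

The stream $0^\omega$ is not a row, and streams beginning with~$\#$
have no $S$-successor. So a sequence as in Lemma~\ref{lem:recur} with
$x_0=0^\omega$ adds a row in every $S$-step and uses pairs of the
third kind infinitely often; that is, it describes a recurring
tiling. Conversely, every recurring tiling yields such a
sequence. Hence a recurring tiling exists iff
$\#(0^\omega)\preceq c$. The subtrees of $\#(0^\omega)$ and~$c$ are
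the unfoldings of the states of a finite discrete system, which is
computable from the tile set. This proves $\Sigma^1_1$-hardness.\qed

\end{document}
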